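\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}{Claim}
\newtheorem*{maintheorem}{Theorem \ref{thm:main}}

\newcommand\Z{\mathbb{Z}}
\newcommand\oo{^\circ}
\newcommand\gen[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\PSL}{PSL}

\begin{document}

\title{Weyl groups of minimal simple groups\\ of finite Morley rank: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Burdges and Deloro proved that the Weyl groups of a minimal connected simple
group of finite Morley rank are cyclic, lift to the group, and share no odd
prime with their tori. We give a short proof which covers all types and
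invokes no classification theorem.
\end{abstract}

\section{Introduction}

According to the algebraicity conjecture of Cherlin and Zilber, the infinite
simple groups of finite Morley rank should all be algebraic. An inductive
approach to the conjecture begins with the \emph{minimal connected simple}
groups, those whose proper definable connected subgroups are solvable. Among
algebraic groups only $\PSL_2$ has this property.

Some of the theory of algebraic tori is available independently of the
conjecture. A \emph{decent torus} is the definable hull of a divisible abelian
torsion subgroup. Maximal decent tori are conjugate \cite{Ch}, decent tori of
connected groups have connected centralizers \cite{AB}, and each decent torus
$D$ has a finite \emph{Weyl group} $W_D=N(D)/C(D)$. In the minimal case,
Alt\i nel and Burdges \cite{AB} showed that $W_D$ is a metacyclic Frobenius
complement. Burdges and Deloro \cite{BD} then obtained the following theorem;
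see \cite{ABF} for later developments.

\begin{maintheorem}
Let $D$ be a decent torus in a minimal connected simple group $G$ of finite
Morley rank. Then $N(D)=C(D)\rtimes X$ for a cyclic subgroup $X\cong W_D$, and
$D$ has no element of order $p$ for any odd prime $p$ dividing $|W_D|$.
\end{maintheorem}

The proof in \cite{BD}, the only one we know of, splits according to the type
of the Sylow $2$-subgroup. Even and mixed type are referred to the
classification \cite{ABC}, and odd type to Deloro's thesis \cite{De}. In
degenerate type it starts from the absence of involutions \cite{BBC}, the
structure of Frobenius complements, and the theorem of \cite{BC} on the least
prime dividing the order of the Weyl group. It studies centralizers of tori by
means of the Bender method \cite{Bu}, characteristic zero unipotence and
Wagner's theorem on fields \cite{Wa}. It then builds a generator one prime at
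a time.

We use none of these results, and nothing from \cite{BD}. Apart from textbook
material, our only inputs are the theorems on decent tori in \cite{Ch} and
\cite[Theorem 1]{AB}. Let $W$ be the Weyl group of a maximal torus $T$. The
argument has three steps.
\begin{enumerate}
\item If a prime $p$ divides $|W|$ and occurs in $T$, we find two commuting
 $p$-elements, each acting nontrivially on a torus that contains the other.
 Such elements are conjugate. For odd $p$ it follows that a nontrivial
 $p$-element of $T$ is conjugate to its inverse, so $|W|$ is even.
\item If $|W|$ is even, then $T$ has Pr\"ufer rank one at $2$ or at $3$, so
 $|W|=2$.
\item If $|W|$ is odd, the first step allows us to lift all of $W$ at once.
 The Borel subgroups partition the lift, while a norm computation forbids
 nontrivial partitions. So the lift lies in one Borel subgroup, and this makes
 it cyclic.
\end{enumerate}

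The symmetry in the first step is adapted from the proof of
\cite[Theorem 5.2]{BC}; we use it at every prime rather than only the least.
The second step includes standard reasoning about strongly embedded subgroups
(compare \cite[Chapter 10]{BN} and \cite{Al}). The norm computation is the
classical one from the theory of finite Frobenius complements.
Lemma \ref{lem:nounip} and the final passage from maximal to arbitrary tori
have counterparts in \cite{BD}.

Background is collected in \S\ref{sec:lit}. The first two steps are carried
out in \S\ref{sec:primes}, and the third in \S\ref{sec:lift}.

\section{Literature}\label{sec:lit}

The facts in this section are quoted. The lemmas are also known, but we prove
them, so that the argument rests on the facts alone. Elementary properties of
rank, degree and connected components are taken from \cite{BN}.

Throughout, $G$ is a minimal connected simple group of finite Morley rank, and
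normalizers and centralizers without a subscript are taken in $G$. A
\emph{Borel subgroup} is a maximal definable connected solvable subgroup. By
minimality, $N\oo(B)=B$ for each Borel subgroup $B$. We write $d(X)$ for the
definable hull of $X$, $X^\#$ for $X\setminus\{1\}$, and $X^G$ for the union
of the conjugates of $X$.

\subsection{Torsion}

In this paper a \emph{torus} is a divisible abelian torsion subgroup. A torus
$S$ is the direct sum of its primary parts $S_p$, and each $S_p$ is a
\emph{$p$-torus} $\Z(p^\infty)^n$ of finite \emph{Pr\"ufer rank} $n$. Being
divisible, a torus lies in the connected component of any definable group
containing it. A \emph{$p$-unipotent} group is a definable connected nilpotent
$p$-group of bounded exponent.

\begin{fact}[{\cite[Ex.~11, p.~93]{BN}}]\label{f:lift}
Let $H$ be a group of finite Morley rank and $K$ a definable normal subgroup.
If $yK$ is a $p$-element of $H/K$, then $d(y)\cap yK$ contains a $p$-element.
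\end{fact}

Thus absence of $p$-torsion passes to definable sections. Note also that an
abelian group of finite Morley rank without $p$-torsion is $p$-divisible,
since an injective definable endomorphism is surjective.

\begin{fact}[{\cite[Corollary 6.20, Lemma 6.3]{BN}}]\label{f:unip}
Let $U\neq1$ be a $p$-unipotent subgroup of a group of finite Morley rank.
\begin{enumerate}
\item A $p$-element normalizing $U$ centralizes a nontrivial $p$-unipotent
 subgroup of $U$.
\item If $U_0<U$ is definable and connected, then $N_U\oo(U_0)>U_0$.
\end{enumerate}
\end{fact}

\begin{fact}[{\cite[Chapters 6 and 9]{BN}, notably 9.1, 9.9, 9.21, 9.29, 9.35}]
\label{f:solv}
Let $H$ be a solvable group of finite Morley rank.
\begin{enumerate}
\item The Sylow (that is, maximal) $p$-subgroups of $H$ are conjugate.
\end{enumerate}
Suppose moreover that $H$ is connected.
\begin{enumerate}\setcounter{enumi}{1}
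\item $H$ has a largest $p$-unipotent subgroup $U_p(H)$. The Sylow
 $p$-subgroups of $H$ are the central products $U_p(H)*S$, with $S$ a maximal
 $p$-torus of $H$.
\item $H'$ is nilpotent, and every torus of $H'$ is central in $H$.
\item (Zilber) Let $A$ be a minimal infinite definable normal abelian subgroup
 of $H$. If $A$ is not central, there is an algebraically closed field $F$
 such that $A\cong F_+$ and $H/C_H(A)$ acts on $A$ as a subgroup of
 $F^\times$.
\end{enumerate}
\end{fact}

\subsection{Weyl groups}

The torsion subgroup of a decent torus is a torus with the same normalizer and
the same centralizer. We may therefore work with tori, and we state the next
two facts in these terms. For any torus $S$, the group $W_S=N(S)/C(S)$ is
finite \cite[Theorem 6.16]{BN}, so $N(S)$ is definable.

\begin{fact}[{\cite{Ch}}]\label{f:conj}
In a group $H$ of finite Morley rank the maximal tori are conjugate, and hence
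so are the maximal $p$-tori. If $H$ is connected and $S$ is a maximal torus,
then $C_H\oo(S)^H$ is generic in $H$.
\end{fact}

\begin{fact}[{\cite[Theorem 1]{AB}}]\label{f:conn}
In a connected group of finite Morley rank, the centralizer of a torus is
connected.
\end{fact}

In particular $C(S)$ is connected and solvable for every nontrivial torus $S$
of $G$. The following is a form of Fr\'econ's observation that connected
solvable groups have trivial Weyl groups (see \cite[Lemma 6.6]{AB}).

\begin{lemma}\label{lem:rigid}
Let $S$ be a torus of $G$, and let $x\in N(S)\setminus C(S)$.
\begin{enumerate}
\item No proper definable connected subgroup of $G$ contains both $x$ and $S$.
\item The element $x$ centralizes no nontrivial subtorus of $S$.
\end{enumerate}
In particular $W_S$ acts faithfully on each nontrivial $S_p$.
\end{lemma}

\begin{proof}
Suppose that $H$ is such a subgroup. The commutators $[s,x]$ with $s\in S$
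form a homomorphic image of $S$, hence a torus of $H'$. They are central in
$H$ by Fact \ref{f:solv}(3). With $n=|W_S|$ we get
$[s^n,x]=[s,x]^n=[s,x^n]=1$. As $S$ is divisible, $x$ centralizes $S$, a
contradiction. For (2), apply (1) to the centralizer of the subtorus.
\end{proof}

Theorem \ref{thm:main} is trivial if $G$ has no nontrivial torus. So from now
on we fix a maximal torus $T\neq1$ of $G$ and put $W=W_T$.

\subsection{Borel subgroups}

\begin{lemma}[{\cite[Lemma 2.1]{Bu}, after \cite{CJ}}]\label{lem:unique}
A nontrivial $p$-unipotent subgroup of $G$ lies in exactly one Borel subgroup.
\end{lemma}

\begin{proof}
Otherwise choose Borel subgroups $B_1\neq B_2$ with
$U=U_p((B_1\cap B_2)\oo)$ nontrivial and of maximal rank. Let $B$ be a Borel
subgroup containing $N\oo(U)$. If $U=U_p(B_i)$, then $B_i\le N\oo(U)$, so
$B_i=B$. If $U<U_p(B_i)$, then $U_p((B\cap B_i)\oo)>U$ by
Fact \ref{f:unip}(2), and again $B_i=B$, by maximality. Hence $B_1=B_2$, a
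contradiction.
\end{proof}

Say that a $p$-element $a\neq1$ is of \emph{unipotent type} if
$U_p(C\oo(a))\neq1$. Then $C\oo(a)$ lies in a unique Borel subgroup $B_a$. We
have $B_{a^g}=B_a^g$, so $C(a)$ normalizes $B_a$. Fact \ref{f:unip}(1) and
Lemma \ref{lem:unique} give the following principle.
\begin{quote}
$(\dagger)$ If a $p$-element $a\neq1$ normalizes a proper definable connected
subgroup $H$ with $U_p(H)\neq1$, then $a$ is of unipotent type and
$H\le B_a$.
\end{quote}

The next lemma combines special cases of \cite[Theorem 3]{BC} and
\cite[Lemma 4.3]{AB}. Their method of generic cosets yields both statements at
once in our setting.

\begin{lemma}\label{lem:cover}
Let $a\neq1$ be a $p$-element of $G$. If $a$ is of unipotent type, then
$a\in B_a$. Otherwise $a$ lies in a $p$-torus.
\end{lemma}

\begin{proof}
Suppose first that $a$ centralizes a nontrivial torus $S$, so that $a$ lies in
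the connected solvable group $C(S)$. If $U_p(C(S))\neq1$, then
$a\in C(S)\le B_a$ by $(\dagger)$. If not, $a$ lies in a $p$-torus by
Fact \ref{f:solv}(2), and hence in $C\oo(a)$. The conclusion holds either way.

Now let $a$ be a counterexample; it centralizes no nontrivial torus. Define
$K$ and $M$ as follows.
\begin{itemize}
\item[(i)] If $a$ is of unipotent type, put $K=B_a$ and $M=N(K)$.
\item[(ii)] Otherwise put $K=C\oo(a)$ and $M=N(\gen a)$. Here $K$ has no
 $p$-torsion, by Fact \ref{f:solv}(2).
\end{itemize}
In both cases $K=M\oo$ and $a\in M\setminus K$. For $y\in aK$,
Fact \ref{f:lift} provides a $p$-element $b\in d(y)\cap aK$. It is again a
counterexample, since $B_b=K$ in case (i) and $b=a$ in case (ii). So $b$, and
therefore $y$, centralizes no nontrivial torus. Hence $(aK)^G$ is disjoint
from the generic set $C(T)^G$.

Suppose that $y$ and $y^g$ both lie in $aK$, and take $b$ as above. Then
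$b^g\in d(y^g)\le\gen aK$. In case (i), $b^g$ normalizes both $K$ and $K^g$,
so $K=K^g$ by $(\dagger)$. In case (ii), $a^g$ is a $p$-element of
$\gen a\times K$, so $a^g\in\gen a$. Thus $g\in M$ in both cases. The fibers
of the conjugation map $aK\times G\to G$ therefore have rank at most
$\rk M=\rk K$. So its image $(aK)^G$ is generic as well, contradicting the
connectedness of $G$.
\end{proof}

\section{Prime divisors}\label{sec:primes}

This section determines which primes can divide $|W|$.

\begin{theorem}\label{thm:primes}
If $|W|$ is even, then $|W|=2$ and $N(T)\setminus C(T)$ contains an
involution. If $|W|$ is odd, then $C(T)$ has no element of order $p$ for any
prime $p$ dividing $|W|$.
\end{theorem}

\subsection{Norms}

A \emph{partition} of a group is a family of nontrivial subgroups such that
each nontrivial element lies in exactly one of them.

\begin{lemma}\label{lem:norm}
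Let $S$ be a nontrivial torus of $G$.
\begin{enumerate}
\item Every involution of $W_S$ inverts $S$.
\item If $x\in N(S)\setminus C(S)$, then every element of $xS$ is conjugate
 to $x$.
\item A partition of a nontrivial subgroup of $W_S$ has only one member.
\end{enumerate}
\end{lemma}

\begin{proof}
For $1\neq X\le W_S$, consider the norm $\nu_X=\sum_{x\in X}x\in\End(S)$. Its
image is a subtorus centralized by $X$, so $\nu_X=0$ by
Lemma \ref{lem:rigid}(2). Taking $|X|=2$ gives (1).

If $x$ has order $n>1$ in $W_S$, then $n=\sum_{i=0}^{n-1}(1-x^i)$ is a
multiple of $1-x$ in $\End(S)$. As $S$ is divisible, $1-x$ is surjective.
Since $x^s=x\cdot(s^x)^{-1}s$, this is (2).

If $X_1,\dots,X_m$ partition $X$, then
$0=\sum_i\nu_{X_i}=\nu_X+(m-1)=m-1$ in $\End(S)$. As $S$ is divisible and
nontrivial, $m=1$.
\end{proof}

\begin{lemma}\label{lem:nounip}
If $S$ is a torus of $G$ and $p$ divides $|W_S|$, then $U_p(C(S))=1$.
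\end{lemma}

\begin{proof}
Take a $p$-element $a\in N(S)\setminus C(S)$, using Fact \ref{f:lift}. If
$U_p(C(S))\neq1$, then $S\le C(S)\le B_a$ by $(\dagger)$, and $a\in B_a$ by
Lemma \ref{lem:cover}. This contradicts Lemma \ref{lem:rigid}(1).
\end{proof}

\subsection{Toral primes}

We shall use the fact that for $p=2$ or $3$, the only elements of finite order
in $\Aut(\Z(p^\infty))=\Z_p^\times$ are $\pm1$.

\begin{proposition}\label{prop:toral}
Suppose that $p$ divides $|W|$ and that $T_p\neq1$. Then $|W|$ is even. If
$p=2$, then $|W|=2$ and $N(T)\setminus C(T)$ contains an involution.
\end{proposition}

\begin{proof}
As $W$ embeds in $W_{T_p}$, Lemma \ref{lem:nounip} gives $U_p(C(T_p))=1$. It
follows that no $t\in T_p^\#$ is of unipotent type. Indeed, otherwise
$T_p\le C\oo(t)\le B_t$ would centralize $U_p(B_t)$, by Fact \ref{f:solv}(2).

Let $a\in N(T)$ be a $p$-element whose image in $W$ has order $p$, and put
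\[ V=\{t\in T_p : t^p=1,\ t^a=t\}. \]
Then $V\neq1$, since a $p$-element acting on a nontrivial finite $p$-group has
a nontrivial fixed point. If $a$ were of unipotent type, each $t\in V^\#$
would normalize $B_a$, and would be of unipotent type by $(\dagger)$. So $a$
is not, and it lies in a $p$-torus by Lemma \ref{lem:cover}. Thus the group
$H=C\oo(a)$ contains $a$ and satisfies $U_p(H)=1$.

The group $HV$ is definable and solvable, with $H$ normal. By
Fact \ref{f:solv}(1), a Sylow $p$-subgroup of $HV$ containing $V$ meets $H$ in
a Sylow $p$-subgroup $S$ of $H$. Then $S$ is a $p$-torus normalized by $V$. It
contains $a$, because $a$ is central in $H$.

Let $t\in V^\#$. If $t$ centralized $S$, then $C\oo(t)$ would contain both $a$
and $T$, against Lemma \ref{lem:rigid}(1). So the situation is symmetric:
\[ t\in T,\quad a\in N(T)\setminus C(T), \qquad\text{and}\qquad
   a\in S,\quad t\in N(S)\setminus C(S). \]
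By Lemma \ref{lem:norm}(2), $a$ is conjugate to $at$, and $t$ is conjugate to
$ta=at$. Hence \emph{every element of $V^\#$ is conjugate to $a$}.

Suppose that $p$ is odd, and fix $t\in V^\#$. Then $t^g=t^{-1}$ for some
$g\in G$. Both $T$ and $T^g$ are maximal tori of $C(t)$, so $gc\in N(T)$ for
some $c\in C(t)$. As $gc$ inverts $t$, its image in $W$ has even order.

Suppose that $p=2$. Then $a$ is an involution, being conjugate to one. It
inverts $T$ by Lemma \ref{lem:norm}(1), so $V$ contains all the involutions of
$T$. But $V$ embeds in $W_S$, which has at most one involution, again by
Lemma \ref{lem:norm}(1). Hence $|V|=2$ and $T_2\cong\Z(2^\infty)$. Since $W$
acts faithfully on $T_2$, we get $|W|=2$.
\end{proof}

\subsection{Unipotent involutions}

In the remaining case \cite{ABC} would identify $G$ with $\PSL_2$. The order
of $W$ can be found directly.

\begin{proposition}\label{prop:even}
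Suppose that $|W|$ is even and that $T_2=1$. Then $|W|=2$ and
$N(T)\setminus C(T)$ contains an involution.
\end{proposition}

\begin{proof}
By Fact \ref{f:lift}, $G$ has involutions. It has no nontrivial $2$-torus, so
by Lemma \ref{lem:cover} every nontrivial $2$-element $i$ is of unipotent type
and lies in $B_i$. An involution of $W$ inverts $T$. By Fact \ref{f:conj},
every nontrivial torus $R$ is therefore inverted by an element of $G$, so
$|W_R|$ is even. Lemma \ref{lem:nounip} and Fact \ref{f:solv}(2) now give
\[ \text{the centralizer of a nontrivial torus contains no involution.}
   \tag{$*$} \]
In particular a $2$-element representing an involution of $W$ is itself an
involution. It remains to prove that $|W|=2$.

\begin{claim}\label{cl:swap}
If $i,j$ are involutions with $B_i\neq B_j$, then conjugation by some
involution exchanges $i$ and $j$, and hence exchanges $B_i$ and $B_j$.
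\end{claim}

\begin{proof}
The abelian group $d(ij)$ is inverted by $i$ and by $j$. An involution
$k\in d(ij)$ would commute with both, giving $B_i=B_k=B_j$ by $(\dagger)$. So
there is none, and $ij=x^2$ for some $x\in d(ij)$. Then $(ix)^2=1$ and
$i^{ix}=ix^2=j$.
\end{proof}

Fix a Borel subgroup $B$ with $U_2(B)\neq1$, and a maximal $3$-torus $R$ of
$B$. By $(\dagger)$, $B=B_i$ for every nontrivial $2$-element $i\in N(B)$.

\begin{claim}\label{cl:rank}
$R\cong\Z(3^\infty)$.
\end{claim}

\begin{proof}
As $B$ is not normal in $G$, some involution $j$ has $B_j\neq B$. By
Claim \ref{cl:swap}, all involutions of $B$ are conjugate to $j$. So they are
conjugate to each other, necessarily under $N(B)$. Let $A$ be the connected
component of $\{z\in Z(U_2(B)):z^2=1\}$. It is infinite and normal in $N(B)$,
so $N(B)$ is transitive on $A^\#$. The $B$-orbits on $A^\#$ are then finite in
number and of equal rank. As $A$ is connected, there is only one.

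By Fact \ref{f:solv}(4) and transitivity, $B/C_B(A)\cong F^\times$ for an
algebraically closed field $F$ of characteristic $2$. Lifting a primitive cube
root of unity gives a $3$-element of $B$ which does not centralize $A$. The
normal subgroup $U_3(B)$ does centralize $A$, so $R\neq1$ by
Fact \ref{f:solv}(2). By $(*)$, $C_R(A)$ contains no nontrivial torus, so it
is finite. Since $R/C_R(A)$ embeds in $F^\times$, the Pr\"ufer rank of $R$ is
one.
\end{proof}

\begin{claim}\label{cl:cent}
$C(R)\le B$.
\end{claim}

\begin{proof}
As $C(R)$ is connected, it suffices to show that it normalizes $B$. Suppose
that $g\in C(R)$ and $B^g\neq B$. By Claim \ref{cl:swap}, an involution $k$
exchanges $B$ and $B^g$. Both $R$ and $R^k$ are maximal $3$-tori of
$B\cap B^g$, so $n=kh$ normalizes $R$ for some $h\in B\cap B^g$.

The element $n$ also exchanges $B$ and $B^g$. So $d(n)$ has a definable
subgroup of index $2$, and contains an involution by Fact \ref{f:lift}. By
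$(*)$, $n\notin C(R)$, and thus $n$ inverts $R$ by Claim \ref{cl:rank}. Now
$ng^{-1}$ normalizes $B$ and inverts $R$. Applying Fact \ref{f:lift} in
$N(B)\cap N(R)$, we find a $2$-element $b$ with the same two properties. Then
$b\in B_b=B$, contrary to Lemma \ref{lem:rigid}(1).
\end{proof}

By Claim \ref{cl:cent}, $R$ is a maximal $3$-torus of $G$, so
$T_3\cong\Z(3^\infty)$. Since $W$ acts faithfully on $T_3$, we get $|W|=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:primes}]
If $|W|$ is even, apply Proposition \ref{prop:toral} with $p=2$ when
$T_2\neq1$, and Proposition \ref{prop:even} when $T_2=1$. If $|W|$ is odd and
divisible by $p$, then $T_p=1$ by Proposition \ref{prop:toral}, so $G$ has no
nontrivial $p$-torus. Also $U_p(C(T))=1$ by Lemma \ref{lem:nounip}. By
Fact \ref{f:solv}(2), $C(T)$ has no $p$-torsion.
\end{proof}

\section{Cyclic complements}\label{sec:lift}

We can now prove the theorem stated in the introduction.

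\begin{theorem}\label{thm:main}
Let $D$ be a decent torus in a minimal connected simple group $G$ of finite
Morley rank. Then $N(D)=C(D)\rtimes X$ for a cyclic subgroup $X\cong W_D$, and
$D$ has no element of order $p$ for any odd prime $p$ dividing $|W_D|$.
\end{theorem}

The required partition comes from the following lemma.

\begin{lemma}\label{lem:partition}
Let $\pi$ be a set of primes such that $T_p=1$ for all $p\in\pi$. Then every
nontrivial $\pi$-element of $G$ lies in exactly one Borel subgroup.
\end{lemma}

\begin{proof}
Let $x\neq1$ be a $p$-element with $p\in\pi$. As $G$ has no nontrivial
$p$-torus, $x$ is of unipotent type and lies in $B_x$, by
Lemma \ref{lem:cover}. Any Borel subgroup $B$ containing $x$ has
$x\in U_p(B)$ by Fact \ref{f:solv}(2), so $B=B_x$ by $(\dagger)$.

The primary components of a $\pi$-element are powers of it. So it suffices to
show that $B_x=B_y$ whenever $y\neq1$ is a $q$-element commuting with $x$,
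where $q\in\pi\setminus\{p\}$. Such a $y$ normalizes the group $U=U_p(B_x)$,
which contains $x$. Suppose that $C_U(y)$ is finite. Then so is its subgroup
$C_U(xy)$, and the $U$-conjugacy classes of $y$ and $xy$ are both generic in
the coset $Uy$. As $U$ is connected they coincide, although $y$ and $xy$ have
different orders. Hence $C_U\oo(y)$ is a nontrivial $p$-unipotent subgroup of
$B_x\cap B_y$, and $B_x=B_y$ by Lemma \ref{lem:unique}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We first find a cyclic complement $Y$ to $C(T)$ in $N(T)$. For even $|W|$ this
is part of Theorem \ref{thm:primes}. So assume that $|W|>1$ is odd, and let
$\pi$ be the set of its prime divisors.

By Theorem \ref{thm:primes}, the solvable group $C(T)$ has no $\pi$-torsion.
Each factor $A$ of its derived series is therefore uniquely $|W|$-divisible,
so that $H^2(W,A)=0$ for any action of $W$. Splitting off these factors one
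after another, as in the Schur--Zassenhaus theorem, gives
$N(T)=C(T)\rtimes Y$ with $Y\cong W$.

By Lemma \ref{lem:partition}, the nontrivial intersections of $Y$ with Borel
subgroups form a partition of $Y$. By Lemma \ref{lem:norm}(3), $Y$ lies in a
single Borel subgroup $B$. For $p\in\pi$ all $p$-elements of $B$ lie in
$U_p(B)$, so $Y\cap U_p(B)$ is a normal Sylow $p$-subgroup of $Y$. Moreover
$Y$ has no subgroup $(\Z/p\Z)^2$, since that group has a partition with $p+1$
members. A finite $p$-group of odd order with no such subgroup is cyclic
\cite[Theorem 5.4.10]{Go}. So the Sylow subgroups of $Y$ are normal and
cyclic, and $Y$ is cyclic.

Now let $S$ be the torsion subgroup of $D$. We may assume that $S\neq1$ and,
after conjugation, that $S\le T$. Put $X=Y\cap N(S)$. Since $T$ is a maximal
torus of $C(S)$ and $C(T)\le C(S)$, the Frattini argument gives
\[ N(S)=C(S)\,\bigl(N(S)\cap N(T)\bigr)=C(S)\,C(T)\,X=C(S)\,X. \]
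Also $X\cap C(S)=1$ by Lemma \ref{lem:rigid}(2). Thus $N(D)=C(D)\rtimes X$,
with $X$ cyclic. Finally, an odd prime $p$ dividing $|X|$ divides $|W|$. Then
$T_p=1$ by Theorem \ref{thm:primes}, so $D$ has no element of order $p$.
\end{proof}

\end{document}
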